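# Implicit KLR actions in polynomial 2-representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider graded categorical actions of $\mathfrak{sl}_n$ in characteristic zero for which no 2-morphisms are specified. We assume only adjunctions, abstract commutator isomorphisms and positivity of the grading on the endomorphisms of the identity. If the weights are polynomial of degree $d\le n$, we show that such an action extends to an action of singular Soergel bimodules, and hence to a 2-representation of the categorified quantum group. For every $d>n$ we construct a counterexample. As an application, cyclotomic KLR algebras of type $A_\infty$ are determined by the commutator isomorphisms alone.

## 1. Introduction

A categorical action of a quantum group has two layers. The first consists of functors $\mathsf E_i,\mathsf F_i$ satisfying the relations of the quantum group up to isomorphism. The second is an action of a Khovanov–Lauda–Rouquier (KLR) algebra on products of these functors [CR, KL, Ro1]. The main theorems of the subject depend on the second layer, which is usually the harder one to construct.

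Part of the second layer is known to be implicit. Cautis and Lauda [CL] showed that, under a positivity hypothesis, a KLR action forces all the remaining Khovanov–Lauda relations. Brundan [Br2] later identified the Khovanov–Lauda and Rouquier 2-categories. In simply laced type, Cautis [Ca] constructed the KLR action itself from a family $\theta$ of degree two 2-morphisms satisfying a nondegeneracy condition. His theorem also restricts the set of nonzero weights and, outside type $A$, holds modulo certain transient maps.

We ask whether any 2-morphisms need to be given at all, and answer this for polynomial representations in type $A$. None are needed in the Schur–Weyl range $d\le n$, and this range is exact. In particular none are needed for polynomial representations of $\mathfrak{gl}_n$ of fixed degree and large rank. We do not treat other types or positive characteristic.

### 1.1. Naive 2-representations

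Fix a field $\Bbbk$ of characteristic zero and integers $n\ge2$, $d\ge1$. Let $\Lambda(n,d)$ be the set of $\lambda\in\mathbb Z_{\ge0}^n$ with $\sum\lambda_i=d$. Write $\alpha_i=e_i-e_{i+1}$ and $\langle i,\lambda\rangle=\lambda_i-\lambda_{i+1}$.

**Definition 1.1.** A *naive 2-representation of $\mathfrak{sl}_n$ of degree $d$* is a graded additive $\Bbbk$-linear idempotent complete 2-category $\mathcal K$ with objects $\lambda\in\Lambda(n,d)$ and 1-morphisms $\mathsf E_i1_\lambda\colon\lambda\to\lambda+\alpha_i$ and $\mathsf F_i1_\lambda\colon\lambda\to\lambda-\alpha_i$. Weights outside $\Lambda(n,d)$ are zero objects. With $m=\langle i,\lambda\rangle$, we require:

1. The right and left adjoints of $\mathsf E_i1_\lambda$ are $1_\lambda\mathsf F_i\langle m+1\rangle$ and $1_\lambda\mathsf F_i\langle-m-1\rangle$.
2. Spaces of 2-morphisms are finite dimensional in each degree. If $1_\lambda\ne0$, the algebra $Z_\lambda=\operatorname{End}^*(1_\lambda)$ is *connected*, meaning zero in negative degrees and equal to $\Bbbk$ in degree zero.
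3. $\mathsf E_i\mathsf F_i1_\lambda\cong\mathsf F_i\mathsf E_i1_\lambda\oplus[m]1_\lambda$ if $m\ge0$, and $\mathsf F_i\mathsf E_i1_\lambda\cong\mathsf E_i\mathsf F_i1_\lambda\oplus[-m]1_\lambda$ if $m\le0$.
4. $\mathsf E_i\mathsf F_j1_\lambda\cong\mathsf F_j\mathsf E_i1_\lambda$ if $i\ne j$.

These are the first four axioms of [Ca, §2.2]. They describe the $Q$-strong 2-representations of [CL] with the KLR action removed and biadjointness retained. We assume no divided powers, no Serre relations and no faithfulness, and some objects $\lambda\in\Lambda(n,d)$ may be zero.

### 1.2. Main results

Let $\mathcal U=\mathcal U_Q(\mathfrak{sl}_n)$ be the 2-category of [CL]. The choice of $Q$ is immaterial, since the Dynkin diagram is a tree. Let $\mathcal S=\mathcal S(n,d)$ be the 2-category of singular Soergel bimodules recalled in Section 2.2.

**Theorem 1.2.** *Let $\mathcal K$ be a naive 2-representation of $\mathfrak{sl}_n$ of degree $d\le n$. There is a graded $\Bbbk$-linear 2-functor $\mathcal S\to\mathcal K$ which is the identity on objects and preserves $\mathsf E_i$ and $\mathsf F_i$ up to isomorphism. Consequently $\mathcal K$ extends to a 2-representation $\dot{\mathcal U}\to\mathcal K$.*

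**Theorem 1.3.** *For every $d>n\ge2$ there is a naive 2-representation of $\mathfrak{sl}_n$ of degree $d$ whose $\mathsf E$'s carry no action of the KLR algebra, for any $Q$.*

Thus the datum $\theta$ in [Ca] is redundant for $d\le n$, and cannot be omitted for $d>n$.

For irreducible representations the positivity in condition (2) is also automatic. This gives a uniqueness theorem with no hypothesis on natural transformations (Theorem 8.1). It applies to every integrable highest weight module of $\mathfrak{sl}_\infty$ (Corollary 8.2).

Unlike [Ca], we do not construct dots and crossings weight by weight. We work at the single weight $\omega=(1^d,0^{n-d})$, show that the relations of Soergel calculus are forced there, and then recover the other weights as categories of modules. The passage in the opposite direction, from a KLR action to Soergel calculus at $\omega$, is due to Mackaay, Stošić and Vaz [MSV]; see also [RW].

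## 2. Soergel bimodules and their relations

### 2.1. Some conventions

We write $\operatorname{Hom}^l(X,Y)=\operatorname{Hom}(X,Y\langle l\rangle)$ and
$$\langle X,Y\rangle=\sum_l q^l\dim\operatorname{Hom}^l(X,Y).$$
As in [CL], homogeneous 2-morphisms satisfy the interchange law without signs. In particular $Z_\lambda$ is commutative. Juxtaposition denotes horizontal composition and $\circ$ denotes vertical composition.

We put $[m]=q^{m-1}+q^{m-3}+\dots+q^{1-m}$. For $f\in\mathbb N[q^{\pm1}]$, the corresponding direct sum of shifts of $X$ is denoted $fX$. The symbol $O(q^r)$ denotes an element of $q^r\mathbb Z[[q]]$. A *word* is a composite of $\mathsf E$'s and $\mathsf F$'s. After passing to a sub-2-category, we assume that every 1-morphism of $\mathcal K$ is a summand of a finite sum of shifted words.

### 2.2. The 2-category $\mathcal S$

Let $R=\Bbbk[x_1,\dots,x_d]$ with $\deg x_k=2$. A weight $\lambda$ divides the variables into consecutive blocks of sizes $\lambda_1,\dots,\lambda_n$. Let $S_\lambda$ be the corresponding Young subgroup and $R^\lambda$ its ring of invariants. The category $\mathcal S(\lambda,\mu)$ consists of the singular Soergel $(R^\mu,R^\lambda)$-bimodules [Wi]. For $\mu=\lambda\pm\alpha_i$, the bimodule $R^{S_\lambda\cap S_\mu}$, with its standard shift, is denoted $\mathsf E_i1_\lambda$ or $\mathsf F_i1_\lambda$. It moves one variable between blocks $i$ and $i+1$.

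We use the following known results.

**(S1)** These bimodules define a 2-functor $\Gamma\colon\mathcal U\to\mathcal S$. Up to sign, a dot acts by the variable being moved. Up to sign, the degree two $i$-bubble acts by the sum of the variables in block $i$ minus the sum of those in block $i+1$. See [KL, §6] and [MSV, §4], and [EL, §3] for the comparison of sign conventions.

**(S2)** The $q$-Schur algebra $S_q(n,d)$ over $\mathbb Q(q)$ is presented by generators $1_\lambda,E_i,F_i$ with the weight relations and the commutator relations. The Serre relations are consequences of these [DG], [MSV, §2.2].

**(S3)** The resulting map $S_q(n,d)\to K_0(\mathcal S)\otimes\mathbb Q(q)$ is an isomorphism [Wi]. If $d\le n$, then $\mathcal S(\omega,\omega)$ is the category of ordinary Soergel bimodules. Its split Grothendieck ring is the Hecke algebra of $S_d$.

### 2.3. Soergel calculus

The *colours* are $1,\dots,d-1$, identified with the simple reflections. Colours $s,t$ are *adjacent* if $|s-t|=1$ and *distant* if $|s-t|>1$. Let $\partial_s=(1-s)/(x_s-x_{s+1})$ and $B_s=R\otimes_{R^s}R\langle1\rangle$. For a sequence $w=(s_1,\dots,s_r)$ put $B(w)=B_{s_1}\cdots B_{s_r}$. Its element $1\otimes\dots\otimes1$ is the *1-tensor*.

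By [EK] and [EW, §§5–6], the graded monoidal category of the $B(w)$ has the following presentation. The generators are the polynomials $f\in R$, the maps
$$\iota_s\colon1\to B_s,\qquad\varepsilon_s\colon B_s\to1,\qquad m_s\colon B_sB_s\to B_s,\qquad\delta_s\colon B_s\to B_sB_s$$
of degrees $1,1,-1,-1$, and degree zero maps $\varphi_{st}$. Here $\varphi_{st}\colon B(st)\to B(ts)$ for distant colours and $\varphi_{st}\colon B(sts)\to B(tst)$ for adjacent colours. Put
$$i_{st}=(B_s\iota_tB_s)\circ\delta_s,\qquad p_{st}=m_s\circ(B_s\varepsilon_tB_s).$$

**(R1)** $(B_s,m_s,\iota_s,\delta_s,\varepsilon_s)$ is a Frobenius algebra. In particular $B_s$ is self-dual.

**(R2)** We have $\varepsilon_s\circ\iota_s=x_s-x_{s+1}$, $\ m_s\circ\delta_s=0$, and
$$fB_s=B_s\,s(f)+\iota_s\circ\partial_s(f)\circ\varepsilon_s.$$

**(R3)** Rotating $\varphi_{st}$ by one strand in either direction gives $\varphi_{ts}$.

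**(R4)** For distant and adjacent colours respectively,
$$\varphi_{st}\circ(m_sB_t)=(B_tm_s)\circ(\varphi_{st}B_s)\circ(B_s\varphi_{st}),$$
$$\varphi_{st}\circ(m_sB_tB_s)=(B_tB_sm_t)\circ(\varphi_{st}B_t)\circ(B_s\varphi_{st}).$$

**(R5)** For distant and adjacent colours respectively,
$$(\varepsilon_tB_s)\circ\varphi_{st}=B_s\varepsilon_t,\qquad(\varepsilon_tB_sB_t)\circ\varphi_{st}=B_sB_t\varepsilon_s+(B_s\iota_t)\circ p_{st}.$$

**(R6)** For each set $J$ of three colours, two composites of $\varphi$'s between reduced expressions for the longest element of $S_J$ agree. If one colour $u$ is distant from the other two colours $s,t$, the relation slides the $u$-strand past $\varphi_{st}$. If $J$ has type $A_3$, name its colours $1,2,3$, starting from either end. The relation equates the composites along the following two paths (see also [E1, §3]):
$$121321\to212321\to213231\sim231213\to232123\to323123,$$
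$$121321\sim123121\to123212\to132312\sim312132\to321232\to321323\sim323123.$$
Here $\sim$ denotes exchanges of distant colours.

On bimodules the generators are given by
$$\iota_s(1)=\tfrac12\big((x_s-x_{s+1})\otimes1+1\otimes(x_s-x_{s+1})\big),\qquad\varepsilon_s(f\otimes g)=fg,$$
$$m_s(f\otimes g\otimes h)=f\partial_s(g)\otimes h,\qquad\delta_s(f\otimes g)=f\otimes1\otimes g.$$
The map $\varphi_{st}$ preserves the 1-tensor. For distant colours, the 1-tensor generates $B(st)$. For adjacent colours, $B(sts)$ is the direct sum of the subbimodule generated by the 1-tensor and the image of $i_{st}$, and $\varphi_{st}\circ i_{st}=0$.

## 3. Formal structures in naive 2-representations

In Sections 3–6 we fix a naive 2-representation $\mathcal K$ of degree $d\le n$. As in [CL, Ca], we begin by computing spaces of 2-morphisms by adjunction.

### 3.1. Cancellation and transfer

**Lemma 3.1.** *Each $\langle X,Y\rangle$ is a Laurent series in $q$. The split Grothendieck groups of $\mathcal K$ are free over $\mathbb Z[q^{\pm1}]$, and a 1-morphism is determined up to isomorphism by its class.*

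*Proof.* By adjunction it suffices to treat $\langle1_\lambda,X\rangle$ for a word $X\colon\lambda\to\lambda$. We induct on its length. The empty word is covered by condition (2). By conditions (3) and (4), modulo shorter words we may assume $X=\mathsf F_{\mathbf j}\mathsf E_{\mathbf i}1_\lambda$ with $\mathbf i$ nonempty. Up to a power of $q$, adjunction identifies $\langle1_\lambda,X\rangle$ with $\langle1_\mu,\mathsf E_{\mathbf i}\mathsf F_{\mathbf j}1_\mu\rangle$, where $\mu>\lambda$. Since there are finitely many nonzero weights, repeating this step proves the first claim.

It follows that $X\not\cong X\langle l\rangle$ if $X\ne0$ and $l\ne0$. The Hom categories are Krull–Schmidt by condition (2) and idempotent completeness. This gives the other claims. ∎

In particular we may cancel direct summands, and $fX\cong fY$ implies $X\cong Y$ for $f\neq0$.

**Lemma 3.2 (Transfer).** *If two finite sums of shifted words are isomorphic in $\mathcal S$, then they are isomorphic in $\mathcal K$.*

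*Proof.* By (S3) they have the same class in $S_q(n,d)$. By (S2) they have the same class in $K_0(\mathcal K)\otimes\mathbb Q(q)$. Now apply Lemma 3.1. ∎

### 3.2. Splitting a weight into single variables

For a word $X$, let $X^*$ be the reversed word with $\mathsf E$ and $\mathsf F$ exchanged. Put $\ell_\lambda=\sum_k\binom{\lambda_k}2$ and $[\lambda]!=\prod_k[\lambda_k]!$.

We define a word $P_\lambda\colon\lambda\to\omega$ which moves $x_k$ to block $k$ for each $k$. First move the variables that must go right, in decreasing order of $k$. Then move those that must go left, in increasing order of $k$. Each step moves a variable into an *empty* block. This construction is where we use $d\le n$.

Suppose a step $X$ removes a variable from a block of size $r$. Condition (3) gives $X^*X\cong[r]1$, because the other term passes through a weight outside $\Lambda(n,d)$. By condition (1), the left and right adjoints of $X$ are $X^*\langle r-1\rangle$ and $X^*\langle1-r\rangle$. Hence
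$$P_\lambda^*P_\lambda\cong[\lambda]!\,1_\lambda,\qquad(P_\lambda)_L\cong P_\lambda^*\langle\ell_\lambda\rangle,\qquad(P_\lambda)_R\cong P_\lambda^*\langle-\ell_\lambda\rangle.\tag{3.1}$$
It follows that $P_\lambda P_\lambda^*$ is self-adjoint, and that
$$\langle P_\lambda,P_\lambda\rangle=q^{\ell_\lambda}[\lambda]!\,\langle1_\lambda,1_\lambda\rangle,\qquad\langle1_\omega,P_\lambda P_\lambda^*\rangle=q^{\ell_\lambda}\langle P_\lambda,P_\lambda\rangle.\tag{3.2}$$
Thus $\langle P_\lambda,P_\lambda\rangle=1+O(q)$ unless $1_\lambda=0$. In $\mathcal S$, the word $P_\lambda$ is a shift of the $(R,R^\lambda)$-bimodule $R$, and $P_\lambda P_\lambda^*\cong R\otimes_{R^\lambda}R\langle\ell_\lambda\rangle$.

For a set $J$ of colours, choose $\lambda$ with $S_\lambda=S_J$, and write $P_J=P_\lambda$, $\ell_J=\ell_\lambda$ and $B_J=P_JP_J^*$. For $J=\{s\}$ we take $\lambda=\omega+\alpha_s$, so that $B_s=\mathsf F_s\mathsf E_s1_\omega$. We abbreviate $B_{\{s,t\}}$ to $B_{st}$, and continue to write $B(w)$ for products of the $B_s$.

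Lemma 3.2 transfers the usual decompositions of Soergel bimodules to $\mathcal K$:
$$\begin{aligned}
B_sP_J&\cong[2]P_J,\qquad B_sB_J\cong[2]B_J\cong B_JB_s&&(s\in J),\\
B_IB_J&\cong B_{I\cup J}&&(I,J\text{ distant}),\\
B(sts)&\cong B_{st}\oplus B_s&&(s,t\text{ adjacent}),\\
B_{12}B(321)&\cong B_{123}\oplus B_{12}B_3\oplus[2]B_{12}.&&
\end{aligned}\tag{3.3}$$
In the last line, and below, $1,2,3$ stand for any three consecutive colours, read in either direction.

### 3.3. Spaces of 2-morphisms

Put $\operatorname{tr}X=\langle1_\omega,X\rangle$. Since $B_s$ is self-adjoint, $\operatorname{tr}(B_sX)=\langle B_s,X\rangle=\operatorname{tr}(XB_s)$.

**Lemma 3.3.**

1. *Suppose $P_J\ne0$ and $w$ is a sequence of $r$ colours in $J$. Then*
$$\langle B_J,B_J\rangle=1+O(q),\qquad\langle B(w),B_J\rangle=\langle B_J,B(w)\rangle=q^{\ell_J-r}(1+O(q)).$$
2. *For adjacent colours, $\langle B(sts),B(tst)\rangle=\langle B_{st},B_{st}\rangle+O(q^2)$.*
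3. *Every degree zero map $B_{12}B(321)\to B_{23}B(123)$ is a sum of composites of degree zero maps through $B_{123}$. The same holds for maps $B(123)B_{12}\to B(321)B_{23}$.*

*Proof.* (1) By (3.2), $\operatorname{tr}B_J=q^{\ell_J}(1+O(q))$. By adjunction, (3.1) and (3.3), the series in question are $[\lambda]!\operatorname{tr}B_J$ and $[2]^r\operatorname{tr}B_J$.

(2) We have
$$[2]\langle B_s,B_t\rangle=\operatorname{tr}B(sst)=\operatorname{tr}B(sts)=\operatorname{tr}B_{st}+\operatorname{tr}B_s=O(q).$$
So $\langle B_s,B_t\rangle=O(q^2)$. The claim follows from (3.3) and part (1).

(3) By (3.3), the source and target are $B_{123}\oplus N$ and $B_{123}\oplus N'$, where
$$N=B_{12}B_3\oplus[2]B_{12},\qquad N'=B_{23}B_1\oplus[2]B_{23}.$$
We must show that $\operatorname{Hom}^0(N,N')=0$. Adjunction and $B_1B_3\cong B_3B_1$ give $\langle N,N'\rangle=4[2]^2h$, where $h=\operatorname{tr}(B_{12}B_{23})$.

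Let $g=\operatorname{tr}(B_{12}B_3)$. Taking the trace of the last line of (3.3) gives
$$[2]^2g=\operatorname{tr}B_{123}+g+[2]\operatorname{tr}B_{12}.$$
Thus $[3]g=O(q^2)$, so $g=O(q^4)$. Since $B(232)\cong B_{23}\oplus B_2$,
$$h=[2]^2g-[2]\operatorname{tr}B_{12}=g+\operatorname{tr}B_{123}=O(q^4).$$
Hence $\langle N,N'\rangle=O(q^2)$. The second statement follows by taking adjoints and exchanging $1$ and $3$. ∎

**Corollary 3.4.** *Let $w$ be a sequence of $\ell_J-1$ colours in $J$ with $B(w)\neq0$. Then $B(w)$ is not a summand of $[2]B_J$.*

*Proof.* Otherwise $B_J$ is nonzero, and it is indecomposable by Lemma 3.3(1). Then one of $B_J\langle\pm1\rangle$ is a summand of $B(w)$. This gives a nonzero map of degree $-1$ between $B(w)$ and $B_J$ in one direction, contradicting Lemma 3.3(1). ∎

## 4. Proof of the one-colour relations

This section and the next prove the following.

**Proposition 4.1.** *There is a graded $\Bbbk$-linear monoidal functor $\Phi\colon\mathcal S(\omega,\omega)\to\mathcal K(\omega,\omega)$ with $\Phi(B_s)=B_s$.*

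If one $B_s$ is zero in $\mathcal K$, then all are zero, because $B_t$ is a summand of $B(tst)$ for adjacent $s,t$. In that case, or if $d=1$, we send the variables $x_k$ and the other generating morphisms to zero. From now on we assume that all $B_s$ are nonzero.

### 4.1. The Frobenius structure

Fix $s$ and write $P=P_s$. Choose units and counits for the two adjunctions between $P$ and $P^*$:
$$\eta\colon1\to P^*P,\quad\varepsilon_s\colon PP^*\to1_\omega\qquad\text{and}\qquad\iota_s\colon1_\omega\to PP^*,\quad\pi\colon P^*P\to1.$$
The maps $\eta,\pi$ have degree $-1$, and $\varepsilon_s,\iota_s$ have degree $1$. Put $m_s=P\pi P^*$ and $\delta_s=P\eta P^*$. The adjunction identities imply (R1). Also $m_s\circ\delta_s=0$, because $\pi\circ\eta$ has degree $-2$.

Let $A=\operatorname{End}^*(P)$ and $Z=Z_{\omega+\alpha_s}$. Define a $Z$-linear map of degree $-2$,
$$\partial\colon A\to Z,\qquad\partial(f)=\pi\circ(P^*f)\circ\eta.$$
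For $z\in Z_\omega$ of degree two, put $\partial'_s(z)=\partial(zP)\in\Bbbk$. Finally, put $b_s=\varepsilon_s\circ\iota_s\in Z_\omega$.

**Lemma 4.2.** *We have $\partial'_s(b_s)=2$. For every $z\in Z_\omega$ of degree two,*
$$zB_s=B_s\big(z-\partial'_s(z)b_s\big)+\partial'_s(z)\,\iota_s\circ\varepsilon_s.\tag{4.1}$$

*Proof.* Up to shift, adjunction identifies $A$ with both $\operatorname{Hom}^*(1,P^*P)$ and $\operatorname{Hom}^*(P^*P,1)$. Since $P^*P\cong[2]1$, it follows that $A=Z\oplus Zy$ with $\deg y=2$, and that the pairing $(f,g)\mapsto\partial(fg)$ is perfect. As $Z$ is central, $A$ is commutative. Since $\partial(1)=0$, we may normalize $y$ so that $\partial(y)=1$. With $c=\partial(y^2)$, the basis dual to $(1,y)$ is $(y-c,1)$.

Because $P^*P$ is a sum of shifts of the identity, there is an isomorphism
$$A\otimes_ZA\to\operatorname{Hom}^*(P,B_sP),\qquad f\otimes g\mapsto(fP^*g)\circ(P\eta).$$
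Composition with $\varepsilon_sP$ sends $f\otimes g$ to $fg$. For $h\in A$, composition with $(P\pi)\circ(B_sh)$ sends $f\otimes g$ to $f\partial(hg)$ and sends $\iota_sP$ to $h$. Therefore $\iota_sP$ corresponds to
$$\Delta=(y-c)\otimes1+1\otimes y.$$
Hence $b_sP=2y-c$ and $\partial'_s(b_s)=2$.

By adjunction, an endomorphism $k$ of $B_s$ is determined by $(kP)\circ(P\eta)$, its value on $1\otimes1$. Write $zP=z_0+\partial'_s(z)y$ with $z_0\in Z$. The value of $zB_s-B_s(z-\partial'_s(z)b_s)$ is
$$\partial'_s(z)\big(y\otimes1-1\otimes y+1\otimes(2y-c)\big)=\partial'_s(z)\Delta.$$
The value of $\iota_s\circ\varepsilon_s$ is $\Delta$. This proves (4.1). ∎

### 4.2. Recovering the Cartan matrix

Put $c_{st}=\partial'_s(b_t)$, and define $i_{st},p_{st}$ in $\mathcal K$ as in Section 2.3. For $s\ne t$, the definitions and the unit and counit axioms give
$$p_{st}\circ i_{st}=c_{st}\operatorname{id},\qquad(p_{st}B_t)\circ(B_si_{ts})=\operatorname{id}_{B(st)}=(B_sp_{ts})\circ(i_{st}B_t).\tag{4.2}$$
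These are the two-coloured Temperley–Lieb relations used in [E2].

**Lemma 4.3.** *If $s,t$ are distant then $c_{st}=0$. If they are adjacent then $c_{st}c_{ts}=1$.*

*Proof.* For distant colours, $c_{st}\ne0$ would make $B_s$ a summand of $B(sts)\cong[2]B_{st}$. This contradicts Corollary 3.4.

For adjacent colours, $B_s$ is a summand of $B(sts)$. Hence $B(st)$ and $B(ts)$ are nonzero, and (4.2) shows that $i_{st}$ and $p_{st}$ are nonzero. By (3.3) and Lemma 3.3(1), they span $\operatorname{Hom}^0(B_s,B(sts))$ and $\operatorname{Hom}^0(B(sts),B_s)$. They are therefore nonzero multiples of an inclusion and a projection for the summand $B_s$. So $c_{st}\ne0$.

The idempotent
$$e_{st}=1-c_{st}^{-1}\,i_{st}\circ p_{st}$$
has image isomorphic to $B_{st}$, by cancellation. By (4.2),
$$(B_sp_{ts})\circ(e_{st}B_t)\circ(B_si_{ts})=(c_{ts}-c_{st}^{-1})\operatorname{id}_{B(st)}.$$
If this scalar were nonzero, $B(st)$ would be a summand of $B_{st}B_t\cong[2]B_{st}$. This again contradicts Corollary 3.4. ∎

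For each $s$ we may multiply $\iota_s$ by a scalar $u_s\ne0$ and the corresponding $\pi$ by $u_s^{-1}$. This multiplies $c_{st}$ by $u_t/u_s$. So we can arrange $c_{s,s+1}=-1$ for all $s$, and then $(c_{st})$ is the Cartan matrix of type $A_{d-1}$.

Since $d$ is invertible in $\Bbbk$, there is a unique algebra homomorphism
$$R\to Z_\omega,\qquad x_s-x_{s+1}\mapsto b_s,\qquad x_1+\dots+x_d\mapsto0.$$
It intertwines $\partial_s$ and $\partial'_s$ on linear forms. Thus (4.1) is the last relation in (R2) for linear $f$. The twisted Leibniz rule gives it for all $f$. This proves (R1) and (R2).

## 5. Proof of the relations with several colours

We will see that both sides of each remaining relation lie in a space of dimension at most one. To compare them we construct a substitute for the 1-tensor, which is used in [EK, EW] to normalize bimodule maps.

### 5.1. The 1-tensor in $\mathcal K$

For $w=(s_1,\dots,s_r)$, let $\varepsilon_w=\varepsilon_{s_1}\cdots\varepsilon_{s_r}\colon B(w)\to1_\omega$.

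**Lemma 5.1.** *Suppose $P=P_J\ne0$ and $w$ is a sequence of $r$ colours in $J$. Then $\operatorname{Hom}^*(P,B(w)P)$ vanishes in degrees below $-r$. Its degree $-r$ part is spanned by a unique map $\xi_w$ with $(\varepsilon_wP)\circ\xi_w=\operatorname{id}_P$.*

*Proof.* The dimension statements follow from $\langle P,B(w)P\rangle=[2]^r\langle P,P\rangle$.

For any 1-morphism of the form $P_sY$, the counit $\varepsilon_sP_sY$ has the section $P_s\eta Y$. For $s\in J$, a shift of $P$ is a summand of $P_s(P_s^*P)$ by (3.3). By naturality, $\varepsilon_sP$ also has a section $\xi_s$ of degree $-1$. In general, define $\xi_{uv}=(B(u)\xi_v)\circ\xi_u$. ∎

### 5.2. Fixing the maps $\varphi_{st}$

For adjacent $s,t$, put $w=sts$ and $w'=tst$, and let $e_{st}$ be as in Section 4.2. For distant $s,t$, put $w=st$, $w'=ts$ and $e_{st}=1$. In both cases the image $X_{st}$ of $e_{st}$ is isomorphic to $B_{st}$.

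If $s,t\in J$ and $P=P_J\ne0$, then
$$(e_{st}P)\circ\xi_w=\xi_w.\tag{5.1}$$
Indeed, for adjacent colours $(p_{st}P)\circ\xi_w$ lies in $\operatorname{Hom}^{-3}(P,B_sP)=0$.

If $B_{st}=0$, put $\varphi_{st}=0$. Otherwise (5.1), with $J=\{s,t\}$, shows that $\varepsilon_w$ is nonzero on $X_{st}$. By Lemma 3.3(1) it spans the lowest degree part of $\operatorname{Hom}^*(X_{st},1_\omega)$. The same holds for $\varepsilon_{w'}$ and $X_{ts}$. So there is a degree zero isomorphism $X_{st}\to X_{ts}$ matching these two maps, and we let $\varphi_{st}\colon B(w)\to B(w')$ be its extension by zero. In all cases,
$$\varphi_{st}=e_{ts}\circ\varphi_{st}\circ e_{st},\qquad\varepsilon_{w'}\circ\varphi_{st}=\varepsilon_w\circ e_{st}.\tag{5.2}$$

### 5.3. Comparison with bimodules

A *diagram* $D\colon w\to w'$ is a formal linear combination of composites of the generators in Section 2.3. It defines a bimodule map $D_{\mathcal S}$ and a 2-morphism $D_{\mathcal K}$.

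**Lemma 5.2.** *Let $D,D'\colon w\to w'$ be diagrams with colours in $J$. Suppose that:*

- *$D_{\mathcal S}=D'_{\mathcal S}$, and the image of this map contains the 1-tensor;*
- *$D_{\mathcal K}$ and $D'_{\mathcal K}$ lie in a common subspace of dimension at most one, which is zero if $P_J=0$.*

*Then $D_{\mathcal K}=D'_{\mathcal K}$.*

*Proof.* We may assume $P=P_J\ne0$. For $v=(s_1,\dots,s_r)$ with colours in $J$, define a map from the bimodule $B(v)$ to $\operatorname{Hom}^*_{\mathcal K}(P,B(v)P)$ by
$$T_v(f_0\otimes\dots\otimes f_r)=(f_0B_{s_1}f_1\cdots B_{s_r}f_rP)\circ\xi_v.$$
This is well defined by (R2). We claim that every diagram $G\colon v\to v'$ with colours in $J$ satisfies
$$(G_{\mathcal K}P)\circ T_v(a)=T_{v'}(G_{\mathcal S}a).\tag{5.3}$$
We have $T_{uv}(a\otimes a')=(B(u)T_v(a'))\circ T_u(a)$. By the interchange law, it therefore suffices to check (5.3) on each generator.

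- For polynomials and $\varepsilon_s$, it follows from the definitions.
- For $\delta_s$, uniqueness in Lemma 5.1 gives $(\delta_sP)\circ\xi_s=\xi_{ss}$.
- For $m_s$, use the previous equality and $m_s\circ(B_sfB_s)\circ\delta_s=\partial_s(f)B_s$. The latter follows from (R1) and (R2).
- For $\iota_s$, use $\iota_sP=((\iota_s\circ\varepsilon_s)P)\circ\xi_s$ and $2\,\iota_s\circ\varepsilon_s=b_sB_s+B_sb_s$.
- For $\varphi_{st}$, equations (5.1) and (5.2) and Lemma 5.1 give (5.3) on the 1-tensor, and hence on the subbimodule it generates. This settles the distant case. In the adjacent case, both sides vanish on the image of $i_{st}$. Indeed, (5.3) is already known for $i_{st}$, and $\varphi_{st}\circ i_{st}=0$ in both $\mathcal S$ and $\mathcal K$.

Now choose $a$ which $D_{\mathcal S}$ sends to the 1-tensor. By (5.3),
$$(D_{\mathcal K}P)\circ T_w(a)=\xi_{w'}=(D'_{\mathcal K}P)\circ T_w(a).$$
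Since $\xi_{w'}\ne0$, the proportional maps $D_{\mathcal K}$ and $D'_{\mathcal K}$ are equal. ∎

*Proof of Proposition 4.1.* It remains to check (R3)–(R6). Each holds for bimodules. In each case the image contains the 1-tensor, because $\varphi_{st}$ and $\varepsilon_s$ preserve 1-tensors and $m_s$ is surjective. Let $J$ be the set of colours in the relation. We exhibit the subspace required by Lemma 5.2. For two colours we use $w,w'$ as in Section 5.2.

(R3) Take the space of degree zero maps from $B(w')$ to $B(w)$. By (3.3) and Lemma 3.3(2), it has the same dimension as $\operatorname{End}^0(B_J)$.

(R4) Take $\operatorname{Hom}^{-1}(B_sB(w),B(w'))$. Since $B_sB(w)\cong[2]B(w)$, it has the same dimension as the preceding space.

(R5) For adjacent colours, both sides vanish on the image of $i_{st}$. For the right side this is the computation
$$\big(B_sB_t\varepsilon_s+(B_s\iota_t)\circ p_{st}\big)\circ i_{st}=(1+c_{st})B_s\iota_t=0.$$
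So both sides lie in $\operatorname{Hom}^1(X_{st},B(st))$. For distant colours they lie in $\operatorname{Hom}^1(X_{st},B_s)$. Lemma 3.3(1) applies to both spaces.

(R6) Let $v,v'$ be the source and target. Both have length $\ell_J$. By Lemma 3.3(1), the composites of degree zero maps
$$B(v)\to B_J\to B(v')$$
form a space $V$ of dimension at most one, which is zero if $P_J=0$.

If $u$ is distant from $s$ and $t$, each side of the relation contains a factor $\varphi_{st}B_u$ or $B_u\varphi_{st}$. This factor passes through $B_{st}B_u\cong B_uB_{st}\cong B_J$, so both sides lie in $V$.

In type $A_3$, consider the first and last arrows of each path. By (5.2), the first path factors through a degree zero map $B_{12}B(321)\to B_{23}B(123)$. The second factors through a degree zero map $B(123)B_{12}\to B(321)B_{23}$. Both lie in $V$ by Lemma 3.3(3).

All the relations hold, so $\Phi$ is defined on the bimodules $B(w)$. It extends to sums, shifts and summands because $\mathcal K$ is idempotent complete. ∎

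## 6. Extending to all weights

Singular Soergel bimodules can be recovered from ordinary ones by a 2-categorical idempotent completion; see [Re]. We show that $\mathcal K$ is recovered from $\mathcal K(\omega,\omega)$ in the same way.

Put $L_\lambda=(P_\lambda)_L$. The adjunction makes $A_\lambda=P_\lambda L_\lambda$ an algebra in $\mathcal K(\omega,\omega)$, with structure maps of degree zero.

**Lemma 6.1.** *The functor $X\mapsto P_\mu XL_\lambda$ is an equivalence from $\mathcal K(\lambda,\mu)$ to the category of $(A_\mu,A_\lambda)$-bimodules in $\mathcal K(\omega,\omega)$. It takes composition to relative tensor product, and these tensor products are split coequalizers.*

*Proof.* By (3.1),
$$C:=L_\lambda P_\lambda\cong1_\lambda\oplus\big(\text{a sum of copies of }1_\lambda\langle k\rangle\text{ with }k>0\big).\tag{6.1}$$
If $1_\lambda\neq0$, condition (2) shows that $\operatorname{Hom}^0(C,1_\lambda)$ is spanned by the projection to the first summand. The counit $c\colon C\to1_\lambda$ is then nonzero, so it has a section $\sigma$. If $1_\lambda=0$, it has a section trivially.

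A right adjoint between idempotent complete additive categories is monadic if its counit has a natural section [Bal, Lemma 2.10]. Applying this to left composition with $P_\mu$ and right composition with $L_\lambda$ gives the equivalence.

The diagram $CC\rightrightarrows C\to1_\lambda$ is a coequalizer, split by $\sigma$ and $\sigma C$. Composing it with $P_\mu Y$ on the left and $XL_\nu$ on the right identifies
$$(P_\mu YL_\lambda)\otimes_{A_\lambda}(P_\lambda XL_\nu)\cong P_\mu YXL_\nu.$$
These identifications are induced by the counits, so they are associative and unital. ∎

The lemma also applies to $\mathcal S$, which is a naive 2-representation by (S1). We use superscripts to distinguish the two 2-categories.

*Proof of Theorem 1.2.* We first claim that every word $X\colon\omega\to\omega$ satisfies
$$\Phi(X^{\mathcal S})\cong X^{\mathcal K}.\tag{6.2}$$
The classes of the $B(w)$ span the Hecke algebra. So $X\oplus M\cong M'$ in $\mathcal S$, where $M$ and $M'$ are sums of shifts of various $B(w)$. The same isomorphism holds in $\mathcal K$ by Lemma 3.2. Applying $\Phi$ to the first isomorphism and cancelling $M$ gives (6.2).

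In particular $\Phi(A_\lambda^{\mathcal S})\cong A_\lambda^{\mathcal K}$ as 1-morphisms. Suppose they are nonzero. By (3.1) and (3.2), the algebra $\operatorname{End}^*(A_\lambda^{\mathcal K})$ is connected. By (6.1), the space $\operatorname{Hom}^0(A_\lambda^{\mathcal K}A_\lambda^{\mathcal K},A_\lambda^{\mathcal K})$ is therefore one-dimensional. The two multiplications are nonzero, since they have units, and so they are proportional. Rescaling the isomorphism makes it multiplicative, and it then preserves units. Thus $\Phi(A_\lambda^{\mathcal S})\cong A_\lambda^{\mathcal K}$ as algebras for every $\lambda$.

Fix these isomorphisms. Then $\Phi$ takes $(A_\mu^{\mathcal S},A_\lambda^{\mathcal S})$-bimodules to $(A_\mu^{\mathcal K},A_\lambda^{\mathcal K})$-bimodules. It preserves their relative tensor products, because these are split coequalizers. By Lemma 6.1 we obtain a graded 2-functor $\Psi\colon\mathcal S\to\mathcal K$ with
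$$P_\mu\Psi(X)L_\lambda\cong\Phi(P_\mu XL_\lambda).$$

If $X$ is a word, the right side is $P_\mu X^{\mathcal K}L_\lambda$ by (6.2). Compose with $P_\mu^*$ on the left and $P_\lambda$ on the right. By (3.1),
$$[\mu]!\,[\lambda]!\,\Psi(X)\cong[\mu]!\,[\lambda]!\,X^{\mathcal K}.$$
Cancellation gives $\Psi(X)\cong X^{\mathcal K}$. In particular $\Psi$ preserves the $\mathsf E_i$ and $\mathsf F_i$ up to isomorphism.

Transporting $\Psi\circ\Gamma$ along these isomorphisms gives a 2-functor $\mathcal U\to\mathcal K$ extending the given data. It extends to $\dot{\mathcal U}$ by idempotent completeness. ∎

## 7. Counterexamples for $d>n$

We now prove Theorem 1.3. The idea is that the axioms of a naive 2-representation are invariant under translation of the variables, while the dots are not. The derivation below is the lowering operator studied in [EQ].

### 7.1. The construction

The derivation $\nabla=\sum_k\partial/\partial x_k$ preserves every ring of invariants $R^\lambda$. By the Leibniz rule it acts on the bimodule attached to each word. If $f$ is a map between such bimodules, then $\nabla(f)=\nabla\circ f-f\circ\nabla$ is a bimodule map of degree $\deg f-2$. This operation is a derivation for both compositions.

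Consider the 2-category whose 1-morphisms are sums of shifted words and whose 2-morphisms are the maps $f$ in the image of $\Gamma$ with $\nabla(f)=0$. Let $\mathcal K$ be its idempotent completion.

**Lemma 7.1.** *$\mathcal K$ is a naive 2-representation.*

*Proof.* Condition (2) is inherited from $\mathcal S$. Cups, caps and crossings have the lowest possible degree in their spaces of bimodule maps, by [CL, Lemma 3.1, Corollary 3.2, Lemma 6.1] and adjunction. They are therefore killed by $\nabla$. This gives conditions (1) and (4), and condition (3) when $m=\langle i,\lambda\rangle=0$.

Suppose $m\ne0$. The isomorphism in condition (3) can be built from a crossing and cups carrying $y^k$ for $0\le k<|m|$, where $y$ is the variable being moved. Let $\beta\in R^\lambda$ be the sum of the variables in block $i$ minus the sum of those in block $i+1$. By (S1), $\beta$ lies in the image of $\Gamma$, and $\nabla\beta=m$.

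Replacing $y^k$ by $(y-\beta/m)^k$ changes the isomorphism by a unitriangular matrix over $\Bbbk[\beta]$. The new isomorphism and its inverse lie in the image of $\Gamma$. The isomorphism is killed by $\nabla$, and hence so is its inverse. ∎

### 7.2. Nonexistence of dots

*Proof of Theorem 1.3.* Suppose that a KLR algebra acts on the $\mathsf E$'s of $\mathcal K$. By [CL, Theorem 1.1], the action extends to a 2-representation.

Since $d>n$, we can write $d-1=r_1+\dots+r_n$ with all $r_k\ge1$. Put $\lambda=(r_1,r_2+1,r_3,\dots,r_n)$. The bimodule $\mathsf E_11_\lambda$ is the ring of polynomials symmetric in each of the consecutive blocks
$$V_1,\ \{y\},\ V_2,\ \dots,\ V_n,\qquad|V_k|=r_k.$$
Let $v_k$ be the sum of the variables in $V_k$.

The degree two endomorphisms of $\mathsf E_11_\lambda$ in $\mathcal U$ are spanned by the dot and the degree two bubbles [KL, Proposition 3.11]. By (S1), their images are spanned by $y$ and the differences $v_k-v_{k+1}$. So the dot of the supposed action is multiplication by a linear form
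$$X=cy+\sum_kt_kv_k,\qquad\text{with}\quad\sum_kt_k=0,\quad c+\sum_kr_kt_k=0.\tag{7.1}$$
The last equation says that $\nabla X=0$. We show that all the $t_k$ are equal.

The bimodule $\mathsf E_1\mathsf E_11_\lambda$ is the ring of invariants obtained by also separating the first variable $y'$ of $V_2$. Its endomorphisms of degree $-2$ are multiples of the divided difference in $y,y'$. The nilHecke relation therefore forces the dot on $\mathsf E_11_{\lambda+\alpha_1}$ to be $X$ with $y$ and $y'$ exchanged. That linear form must be symmetric in $V_1\cup\{y\}$. Since $V_1$ is nonempty, $t_1=t_2$.

Now let $2\le k<n$. Both $\mathsf E_1\mathsf F_k1_\lambda$ and $\mathsf F_k\mathsf E_11_\lambda$ are the ring of invariants obtained by separating $y$ and the last variable $y''$ of $V_k$. This bimodule is generated by $1$, so the mixed crossing is a nonzero scalar. Dots slide through this crossing. Hence the dot on $\mathsf E_11_{\lambda-\alpha_k}$ is also $X$, and $X$ must be symmetric in $\{y''\}\cup V_{k+1}$. Since $V_{k+1}$ is nonempty, $t_k=t_{k+1}$.

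Equation (7.1) now gives $X=0$. The dot on $\mathsf E_11_{\lambda+\alpha_1}$ is then zero as well. This contradicts the nilHecke relation on the nonzero 1-morphism $\mathsf E_1\mathsf E_11_\lambda$. ∎

## 8. Applications

### 8.1. Uniqueness of cyclotomic quotients

A *naive categorification* of an irreducible integrable highest weight module $V(\nu)$ consists of:

- graded additive $\Bbbk$-linear idempotent complete categories $\mathcal C_\lambda$, which are zero unless $\lambda$ is a weight of $V(\nu)$;
- graded functors $\mathsf E_i,\mathsf F_i$ satisfying conditions (1), (3) and (4) of Definition 1.1;
- an object $v\in\mathcal C_\nu$ with $\operatorname{End}^*(v)=\Bbbk$, which generates all the categories under these functors, shifts, sums and summands.

Condition (2) is not assumed. By [KK], the categories of finitely generated graded projective modules over the cyclotomic KLR algebras $R^\nu(\beta)$ form a naive categorification.

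**Theorem 8.1.** *Let $\nu$ be a partition of $d\le n$. For every naive categorification of the $\mathfrak{sl}_n$-module $V(\nu)$, there are graded equivalences*
$$\mathcal C_{\nu-\beta}\simeq\operatorname{Proj}R^\nu(\beta)$$
*intertwining the functors $\mathsf E_i$ and $\mathsf F_i$ up to isomorphism.*

*Proof.* Moving $\mathsf E$'s to the right shows that every object is a summand of a sum of shifts of objects $\mathsf F_{\mathbf i}v$. Adjunction and the commutator relations show that each $\operatorname{Hom}^*(\mathsf F_{\mathbf i}v,\mathsf F_{\mathbf j}v)$ is finite dimensional, and they determine its graded dimension. These dimensions are therefore the same as for the algebras $R^\nu(\beta)$.

Let $\mathcal K$ be the 2-category generated by the given functors, with all graded natural transformations. Its graded Hom spaces have finite total dimension. This suffices for Lemmas 3.1 and 3.2 and for formulas (3.1) and (3.2). We show that $\mathcal K$ satisfies condition (2).

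If $\mu$ is a permutation of $\lambda$, the classes of $P_\lambda P_\lambda^*$ and $P_\mu P_\mu^*$ are conjugate in the Hecke algebra. They have the same trace, so (3.2) shows that $Z_\lambda$ and $Z_\mu$ have the same graded dimension. It therefore suffices to treat dominant $\lambda$, which we do by decreasing induction on $\sum\lambda_k^2$. For $\lambda=\nu$ we have $Z_\nu=\Bbbk$.

Let $\lambda\ne\nu$ be dominant with $\mathcal C_\lambda\neq0$, and put $m=\langle i,\lambda\rangle\ge0$. The computation in [CL, Lemma 3.1] uses only conditions (1) and (3), and gives
$$\operatorname{End}^l(\mathsf E_i1_\lambda)\cong\operatorname{End}^{l-2m-4}(\mathsf E_i1_{\lambda+\alpha_i})\oplus\bigoplus_{k=0}^{m+1}Z_{\lambda+\alpha_i}^{\,l-2k}.$$
Iterating this and using the induction hypothesis, we see that $\operatorname{End}^*(\mathsf E_i1_\lambda)$ is connected or zero. By adjunction the same holds for $\operatorname{End}^*(1_\lambda\mathsf F_i)$.

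Objects of the form $\mathsf F_iM$ generate $\mathcal C_\lambda$. Hence $Z_\lambda$ vanishes in negative degrees, and an element of $Z^0_\lambda$ acts on all $\mathsf F_iM$ by a scalar $z_i$. By naturality, $z_i=z_j$ whenever some $\operatorname{Hom}^*(\mathsf F_iM,\mathsf F_jM')$ is nonzero. The algebra $R^\nu(\nu-\lambda)$ is indecomposable, being a block of a degenerate cyclotomic Hecke algebra [Br1, BK]. Our Hom dimensions agree with those of this algebra, so all the scalars $z_i$ that occur are equal. Thus $Z_\lambda$ is connected.

Theorem 1.2 now makes $\bigoplus_\lambda\mathcal C_\lambda$ a 2-representation of $\mathcal U$. An integrable 2-representation generated by a highest weight object with graded endomorphism ring $\Bbbk$ is equivalent to the one given by the cyclotomic KLR algebras; see [Ro1, §5.1], [Ro2, §4] and [KK]. ∎

### 8.2. Infinite rank

In infinite rank the restriction on the highest weight disappears.

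**Corollary 8.2.** *Let $\Lambda$ be any finite sum of fundamental weights of $\mathfrak{sl}_\infty$, with simple roots indexed by $\mathbb Z$ or $\mathbb Z_{>0}$. In every naive categorification of $V(\Lambda)$ we have $\mathcal C_{\Lambda-\beta}\simeq\operatorname{Proj}R^\Lambda(\beta)$ for all $\beta$.*

*Proof.* Choose an interval $[a,b]$ of vertices containing the supports of $\Lambda$ and $\beta$. The categories generated from $v$ by the functors with $i\in[a,b]$ include $\mathcal C_{\Lambda-\beta}$. They form a naive categorification of an irreducible $\mathfrak{sl}_n$-module, where $n=b-a+2$. Its highest weight is a partition of
$$d=\sum_i(i-a+1)\langle i,\Lambda\rangle,$$
which does not depend on $b$. For large $b$ we have $d\le n$, and Theorem 8.1 applies. ∎
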